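\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{The Shortest Paths in Sol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}
\DeclareMathOperator{\AGM}{AGM}
\DeclareMathOperator{\length}{length}

\begin{document}
\maketitle

\begin{abstract}
Give $\R^3$ the Sol metric $e^{-2z}dx^2+e^{2z}dy^2+dz^2$.
Coiculescu and Schwartz proved that the geodesic which leaves the
origin with velocity $(x,y,z)$ and runs for unit time is a shortest
path exactly when
$$\AGM\Big(\sqrt{|xy|},\ \tfrac12\sqrt{(|x|+|y|)^2+z^2}\Big)\leq\pi,$$
where AGM is the arithmetic-geometric mean. We give a short,
elementary proof. Its main step is one application of the
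Cauchy--Schwarz inequality, which bounds the length of an arbitrary
competing path in terms of the range of heights that the path visits.
We also recover the description of the cut locus.
\end{abstract}

\section{Introduction}

\subsection{Background}

Among Thurston's eight geometries, Sol is the one in which travel in
the $x$-direction is cheap high up and travel in the $y$-direction is
cheap low down. A path with a long way to go in both directions should
therefore rise and fall. A typical geodesic does this periodically,
and one wants to know for how long it stays a shortest path.

M. Grayson [{\bf G}] analyzed this periodic motion, and M. Troyanov
[{\bf T1}] expressed the geodesics by elliptic functions.
M. P. Coiculescu and R. E. Schwartz [{\bf CS}] answered the question:
a typical geodesic minimizes for exactly one period. The difficult
half of their theorem is that it minimizes for this long. To prove it,
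they show that the exponential map is injective on the one-period
vectors with non-negative coordinates. They then show that a segment
of less than one period never ends where a one-period segment does, by
trapping the solutions of a nonlinear system of differential equations
inside certain triangles.

Coiculescu [{\bf C}] carries the same strategy over to another
solvable group. Troyanov's recent account [{\bf T2}] treats the height
of a geodesic as a one-dimensional oscillator, as we do here. It
reproves the easy half of the theorem and quotes the difficult half
from [{\bf CS}]. We know of no other earlier proof of the difficult
half.

In this paper we compare a one-period segment directly with every
other path having the same endpoints. The proof of minimality needs no
information about the rank or injectivity of the exponential map, nor
about where shorter geodesic segments end.

\subsection{Main Results}

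Throughout, Sol means $\R^3$ with the metric
\begin{equation}
\label{metric}
e^{-2z}dx^2+e^{2z}dy^2+dz^2,
\end{equation}
and $E$ is the Riemannian exponential map at the origin. For a tangent
vector $V=(x,y,z)$ at the origin, let $\gamma_V$ be the segment
$t\mapsto E(tV)$, $0\le t\le 1$, and put
\begin{equation}
\mu(V)=\AGM\Big(\sqrt{|xy|},\ \tfrac12\sqrt{(|x|+|y|)^2+z^2}\Big).
\end{equation}
Here $\AGM(\alpha,\beta)$ is the common limit of the two entries under
iteration of
$(\alpha,\beta)\mapsto(\sqrt{\alpha\beta},(\alpha+\beta)/2)$. Thus
$\mu(tV)=t\mu(V)$ for $t\ge0$, and $\mu(V)=0$ when $xy=0$. Following
[{\bf CS}], we use the words {\it small}, {\it perfect} and
{\it large}, for both $V$ and $\gamma_V$, in the three cases
$\mu(V)<\pi$, $\mu(V)=\pi$ and $\mu(V)>\pi$. Both theorems below are
due to Coiculescu and Schwartz.

\begin{theorem}[Main]
The segment $\gamma_V$ realizes the distance between its endpoints
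exactly when $\mu(V)\le\pi$.
\end{theorem}

They also give an expanded form of this result. Write $N'$ for the set
of small vectors, $\partial N'$ for the set of perfect vectors, and
$\partial_0N'$ for the set of perfect vectors with third coordinate
$0$. We will see that $\partial_0N=E(\partial_0N')$ consists of four
curves in the plane $z=0$. Let $\partial N$ consist of these curves
and the parts of that plane which they cut off from the origin. Let
$N$ be the rest of Sol.

\begin{theorem}[Cut Locus]
The cut locus of the origin is $\partial N$, and $E$ restricts to
\begin{enumerate}
\item a diffeomorphism $N'\to N$;
\item a two-to-one local diffeomorphism
$\partial N'-\partial_0N'\to\partial N-\partial_0N$;
\item a diffeomorphism $\partial_0N'\to\partial_0N$.
\end{enumerate}
\end{theorem}

\subsection{Proof Outline}

\noindent
{\bf Step 1:} We set aside the geodesics lying in vertical hyperbolic
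planes. Up to isometry, the others are described by a parameter $a$.
In a time $L(a)$ they advance by $(H(a),H(a),0)$, and the perfect
segments are those of length $L(a)$. The function $H$ is decreasing.
This gives
$$2bH(a)+A(b)\ \ge\ L(a)\qquad\hbox{for all parameters } a,b,$$
where $A$ is the action integral of the vertical oscillation.
We do this in \S\ref{flow} and \S\ref{functions}.

\medskip\noindent
{\bf Step 2:} In \S\ref{largesec} we shorten every large segment.

\medskip\noindent
{\bf Step 3:} This step replaces the hard part of [{\bf CS}]. Take any
path that advances by $(H(a),H(a),0)$. Choose $b$ so that the
geodesics with parameter $b$ have the same vertical extent as this
path. In \S\ref{slabsec} we show that the path has length at least
$2bH(a)+A(b)$. By Step 1, it is no shorter than the perfect segment.

\medskip
We assemble the two theorems in \S\ref{mainsec}. Step 1 rests on one
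change of variable and one interchange of integrals, which we carry
out in \S\ref{calc}. Beyond textbook Riemannian geometry, the only
result we quote is Gauss's integral formula for the AGM.

\subsection{Sources of the Ideas}

The functions $L$ and $H$ and their monotonicity appear in [{\bf G}]
and [{\bf CS}], and the AGM formula for $L$ is in [{\bf CS}]. Our
description of the geodesics is essentially that of [{\bf T2}]. The
reversal of the vertical velocity in Step 2 is the partner
construction of [{\bf CS}], which sharpens an observation of S. Kim
[{\bf K}] and is the rendezvous theorem of [{\bf T2}]. We prove
whatever we use of these facts.

The pointwise inequality in Step 3 is a Hamilton--Jacobi calibration,
a classical device. A. Bravo-Doddoli and R. Montgomery [{\bf BM}] use
such calibrations in jet spaces to prove minimality within the slab
occupied by a geodesic, and then treat separately the competitors that
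leave the slab. Lemma \ref{action} is an instance of the familiar
relation between actions and periods in mechanics. The monotonicity of
a function like $H$ is also a standard tool for finding cut loci on
surfaces of revolution; see for instance [{\bf Ch}]. What we add is to
fit the slab and its calibration to the {\it competitor}, and then to
compare all the resulting bounds at once.

\section{Basic Structure}

\subsection{Symmetries and Geodesics}
\label{flow}

We call $z$ the {\it height}, and we add points of $\R^3$
coordinatewise. The metric is preserved by horizontal translations, by
changing the sign of $x$ or of $y$, and by the maps
$$T_c(x,y,z)=(e^cx,\ e^{-c}y,\ z+c).$$
In particular Sol is homogeneous, and hence complete.

From now on geodesics have unit speed. The Euler--Lagrange equations
for the metric say that along a geodesic there are constants $p,q$
with
\begin{equation}
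\label{EL}
\dot x=pe^{2z},\qquad \dot y=qe^{-2z},\qquad
\ddot z=-p^2e^{2z}+q^2e^{-2z}.
\end{equation}
For $\gamma_V$, these constants are the first two coordinates of
$V/\|V\|$.

Suppose $pq\ne0$. The sign changes let us make $p,q>0$, and $T_c$
replaces $(p,q)$ by $(e^{-c}p,e^cq)$. So, after an isometry, both
constants equal $a=\sqrt{|pq|}$. We call such a geodesic
{\it balanced}, with {\it parameter} $a$. It satisfies
\begin{equation}
\label{balanced}
\dot x=ae^{2z},\quad\ \dot y=ae^{-2z},\quad\
\ddot z=-2a^2\sinh 2z,\quad\ \dot z^2+2a^2\cosh 2z=1.
\end{equation}
The last equation expresses unit speed, and it forces
$a\le a_*:=1/\sqrt2$. For $a\in(0,a_*]$, define $h_a\ge0$ and a
function $w_a$ on $[-h_a,h_a]$ by
\begin{equation}
\label{hw}
2a^2\cosh 2h_a=1,\qquad w_a(z)=\sqrt{1-2a^2\cosh 2z}.
\end{equation}
Note that $a\mapsto h_a$ is a bijection from $(0,a_*]$ to
$[0,\infty)$.

When $a<a_*$, the point $(z,\dot z)$ travels around the closed curve
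$\dot z=\pm w_a(z)$, which contains no equilibrium. So the height
oscillates periodically between $-h_a$ and $h_a$, with
$dt=|dz|/w_a(z)$. The period, and the increase in $x$ over a period,
are
\begin{equation}
\label{LH}
L(a)=2\int_{-h_a}^{h_a}\frac{dz}{w_a(z)},\qquad
H(a)=2\int_{-h_a}^{h_a}\frac{a\cosh 2z}{w_a(z)}\,dz.
\end{equation}
We have replaced $e^{2z}$ by $\cosh 2z$ because $w_a$ is even. For the
same reason $y$ also increases by $H(a)$. Thus every balanced geodesic
$\gamma$ with parameter $a$ satisfies
\begin{equation}
\label{advance}
\gamma(t+L(a))=\gamma(t)+(H(a),H(a),0)\qquad\hbox{for all }t.
\end{equation}
When $a=a_*$, the geodesic is a straight line in the plane $z=0$ with
velocity $(a_*,a_*,0)$. We set $L(a_*)=\pi\sqrt2$ and $H(a_*)=\pi$, so
that Equation \ref{advance} still holds. As in [{\bf CS}], we call $L$
the {\it period} and $H$ the {\it holonomy}.

\subsection{Period, Holonomy, and Action}
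\label{functions}

Define the {\it action} by
\begin{equation}
A(a)=2\int_{-h_a}^{h_a}w_a(z)\,dz.
\end{equation}
Dividing the identity $1=2a^2\cosh 2z+w_a^2$ by $w_a$ and integrating
gives
\begin{equation}
\label{split}
L(a)=2aH(a)+A(a).
\end{equation}
This also holds at $a_*$, where $A$ vanishes. The next three lemmas
are the calculus exercises done in \S\ref{calc}. They hold on all of
$(0,a_*]$.

\begin{lemma}[Period]
\label{period}
$L(a)=\pi/\AGM\big(a,\frac12\sqrt{1+2a^2}\big)$.
\end{lemma}

\begin{lemma}[Holonomy]
\label{holonomy}
$H$ is smooth, $H'<0$, and the range of $H$ is $[\pi,\infty)$.
\end{lemma}

\begin{lemma}[Action]
\label{action}
$A(a)=2\int_a^{a_*}H(s)\,ds$.
\end{lemma}

If $V/\|V\|=(p,q,r)$ and $a=\sqrt{|pq|}>0$, then
$(|p|+|q|)^2+r^2=1+2a^2$. The Period Lemma therefore gives
\begin{equation}
\label{mu}
\mu(V)=\pi\,\|V\|/L(a).
\end{equation}
So comparing $\mu(V)$ with $\pi$ is the same as comparing the length
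of $\gamma_V$ with $L(a)$. The other two lemmas give the inequality in
Step 1.

\begin{corollary}[Comparison]
\label{compare}
For $a,b\in(0,a_*]$ we have
$$2bH(a)+A(b)\ge L(a),$$
and the inequality is strict when $b\ne a$.
\end{corollary}

\startproof
By Equation \ref{split} and the Action Lemma,
$$2bH(a)+A(b)-L(a)=2\int_a^b\big(H(a)-H(s)\big)\,ds.$$
Since $H$ is strictly decreasing, the right side is positive both for
$b>a$ and for $b<a$.
\endproof

\subsection{Shortening Large Segments}
\label{largesec}

\begin{lemma}
\label{large}
Let $\gamma$ be a balanced geodesic with parameter $a$. If
$\ell>L(a)$, then $\gamma|_{[0,\ell]}$ is not a shortest path.
\end{lemma}

\startproof
Suppose first that $a<a_*$. The zeros of $\dot z$ are isolated, so
there is a time $t_0\in(0,\ell-L(a))$ with $\dot z(t_0)\ne0$. Start a
second geodesic at $\gamma(t_0)$, with the same $\dot x$ and $\dot y$
and the opposite $\dot z$. It is also balanced with parameter $a$. By
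Equation \ref{advance}, it reaches $\gamma(t_0+L(a))$ after time
$L(a)$. Splicing it into $\gamma|_{[0,\ell]}$ gives a path with the
same endpoints and the same length, but with a corner at $t_0$.
Shortest paths have no corners, so the distance between the endpoints
is less than $\ell$.

Now suppose that $a=a_*$. After a horizontal translation, our segment
runs from the origin to $(X,X,0)$, where $X=\ell/\sqrt2>\pi$. By the
Holonomy Lemma, $X=H(s)$ for some $s<a_*$. The geodesic leaving the
origin with velocity $(s,s,w_s(0))$ reaches $(X,X,0)$ in time $L(s)$.
By Corollary \ref{compare}, $L(s)<2a_*H(s)+A(a_*)=\ell$.
\endproof

\section{Controlling Arbitrary Paths}
\label{slabsec}

Here is the heart of the proof.

\begin{lemma}[Slab]
Let $\sigma$ be a piecewise smooth path from a point $P$ to
$P+(X,X,0)$, where $X>0$. Then for some $b\in(0,a_*]$,
$$\length(\sigma)\ge 2bX+A(b).$$
\end{lemma}

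\startproof
Write $\sigma=(x,y,z)$. The heights visited by $\sigma$ form a compact
interval, possibly a point. Choose $b\in(0,a_*]$ and $c\in\R$ so that
this interval is $[c-h_b,c+h_b]$, and put $u=z-c$. Consider the two
vectors
$$\big(e^{-z}\dot x,\ e^{z}\dot y,\ |\dot z|\big),\qquad\quad
\big(be^{u},\ be^{-u},\ w_b(u)\big).$$
The Euclidean norm of the first is the speed $\|\dot\sigma\|$ in Sol.
The Euclidean norm of the second is $1$, by Equation \ref{hw}. The
Cauchy--Schwarz inequality gives
\begin{equation}
\|\dot\sigma\|\ \ge\ be^{-c}\dot x+be^{c}\dot y+w_b(u)\,|\dot u|.
\end{equation}
Now integrate. The first two terms contribute $b(e^{-c}+e^c)X\ge2bX$.
The function $u$ ends at its starting value and attains both $-h_b$
and $h_b$. Viewed as a function on a circle, it runs from $-h_b$ to
$h_b$ along one arc and back along the complementary arc. Each arc
contributes at least $\int_{-h_b}^{h_b}w_b$ to the integral of the
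third term, for a total of at least $A(b)$.
\endproof

\begin{corollary}
\label{minimal}
Let $\gamma$ be a balanced geodesic with parameter $a$. If
$0\le\ell\le L(a)$, then $\gamma|_{[0,\ell]}$ is a shortest path.
\end{corollary}

\startproof
A piece of a shortest path is a shortest path, so we may assume
$\ell=L(a)$. Let $\sigma$ be any piecewise smooth path from
$\gamma(0)$ to $\gamma(\ell)$. By Equation \ref{advance}, the Slab
Lemma applies with $X=H(a)$. Together with Corollary \ref{compare}, it
gives $\length(\sigma)\ge 2bH(a)+A(b)\ge L(a)$.
\endproof

\section{The Main Results}
\label{mainsec}

\subsection{Proof of the Main Theorem}

The case $V=0$ is trivial, so write $V/\|V\|=(p,q,r)$.

Suppose $q=0$, so that $\mu(V)=0$. By Equation \ref{EL}, $\gamma_V$
lies in the plane $y=0$. The induced metric $e^{-2z}dx^2+dz^2$ makes
this a hyperbolic plane, in which every geodesic minimizes. The
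projection $(x,y,z)\mapsto(x,0,z)$ does not increase lengths, so
$\gamma_V$ also minimizes in Sol. The case $p=0$ is the same, using
the plane $x=0$.

Suppose $pq\ne0$. An isometry carries $\gamma_V$ to a segment of
length $\|V\|$ on a balanced geodesic with parameter $a=\sqrt{|pq|}$.
By Lemma \ref{large} and Corollary \ref{minimal}, this is a shortest
path exactly when $\|V\|\le L(a)$. By Equation \ref{mu}, this
condition is $\mu(V)\le\pi$.
\endproof

\subsection{Proof of the Cut Locus Theorem}

We use a standard fact about complete connected Riemannian manifolds
[{\bf L}, Chapter 10]: the exponential map at a point takes the set of
vectors that are shorter than the cut distance in their direction
diffeomorphically onto the complement of the cut locus. By the Main
Theorem this set is $N'$, and the cut locus is $E(\partial N')$. It
remains to compute $E$ on $\partial N'$.

Using the sign changes, we need only consider perfect vectors whose
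first two coordinates are positive. By Equation \ref{mu}, these are
the vectors
\begin{equation}
V_\pm(a,c)=L(a)\,\big(ae^c,\ ae^{-c},\ \pm w_a(c)\big),
\qquad c\in\R,\quad 0<a\le a_c,
\end{equation}
where $a_c=(2\cosh 2c)^{-1/2}$. Those in $\partial_0N'$ are the ones
with $a=a_c$. The map $T_c$ balances the corresponding geodesic, which
then runs from $(0,0,c)$ to $(H(a),H(a),c)$. Applying $T_{-c}$, we get
\begin{equation}
\label{endpoint}
E(V_\pm(a,c))=H(a)\,(e^{-c},e^c,0).
\end{equation}

The number $c$ selects a ray in the open positive quadrant of the
plane $z=0$. Setting $a=a_c$ shows that the part of $\partial_0N$ in
this quadrant is a smooth graph in polar coordinates. It is properly
embedded in the plane because $H\ge\pi$. Since $c$ is a smooth global
coordinate on this curve and on the corresponding component of
$\partial_0N'$, Statement 3 holds.

Now fix $c$ and let $a$ decrease from $a_c$ to $0$. By the Holonomy
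Lemma, the point in Equation \ref{endpoint} moves along its ray, with
nonzero velocity, from $\partial_0N$ out to infinity. Hence
$E(\partial N')=\partial N$. This identifies the cut locus and proves
Statement 1. It also shows that the pairs $(a,c)$ with $a<a_c$ are
smooth global coordinates on the part of $\partial N-\partial_0N$ in
our quadrant. They are also smooth global coordinates on each of the
two disjoint sheets $V_+$ and $V_-$, and this proves Statement 2.
\endproof

\noindent
{\bf Remark:} Equation \ref{endpoint} contains the Reciprocity Lemma
of [{\bf CS}]. The description of the metric spheres of Sol in
[{\bf CS}, \S4.4] is a short deduction from the Cut Locus Theorem, and
we do not repeat it.

\section{Technical Calculations}
\label{calc}

\subsection{The Period and Holonomy Lemmas}

Let $a<a_*$ and write $h=h_a$. By Equation \ref{hw},
$$\sinh^2h=\frac{1-2a^2}{4a^2},\qquad
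w_a(z)^2=4a^2(\sinh^2h-\sinh^2z).$$
Substitute $\sinh z=\sinh h\,\sin\theta$, with $|\theta|\le\pi/2$, and
put
\begin{equation}
\label{rho}
\rho=\cosh z=\sqrt{1+\frac{1-2a^2}{4a^2}\sin^2\theta}.
\end{equation}
Then $w_a=2a\sinh h\cos\theta$ and
$\rho\,dz=\sinh h\cos\theta\,d\theta$, so that
$dz/w_a=d\theta/(2a\rho)$. Since $\cosh 2z=2\rho^2-1$, Equation
\ref{LH} becomes
\begin{equation}
\label{theta}
L(a)=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{a\rho},\qquad
H(a)=\int_{-\pi/2}^{\pi/2}\Big(2\rho-\frac1\rho\Big)\,d\theta.
\end{equation}
These formulas also hold at $a=a_*$, where $\rho=1$. They show that
$L$ and $H$ are smooth on $(0,a_*]$.

\medskip\noindent
{\bf Proof of the Period Lemma:}
Gauss's formula [{\bf BB}, Chapter 1] states that for
$\alpha,\beta>0$,
$$\int_{-\pi/2}^{\pi/2}
\frac{d\theta}{\sqrt{\alpha^2\cos^2\theta+\beta^2\sin^2\theta}}
=\frac{\pi}{\AGM(\alpha,\beta)}.$$
By Equation \ref{rho},
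$(a\rho)^2=a^2\cos^2\theta+\frac14(1+2a^2)\sin^2\theta$, so this
formula evaluates the first integral in Equation \ref{theta}.
\endproof

\noindent
{\bf Proof of the Holonomy Lemma:}
For $\theta\ne0$ we have $\partial\rho/\partial a<0$, and
$2\rho-1/\rho$ has positive derivative in $\rho$. Hence $H'<0$. Also
$2\rho-1/\rho\ge\rho\ge\sinh h_a\,|\sin\theta|$, so
$H(a)\ge2\sinh h_a$, which tends to $\infty$ as $a\to0$. Finally,
$H(a_*)=\pi$.
\endproof

\subsection{The Action Lemma}

\noindent
{\bf Proof of the Action Lemma:}
Both sides vanish at $a_*$, so let $a<a_*$. Fix $z$ with $|z|<h_a$. As
$s$ increases from $a$ to $a_z=(2\cosh 2z)^{-1/2}$, the quantity
$w_s(z)$ decreases continuously to $0$, with derivative
$-2s\cosh 2z/w_s(z)$ for $s<a_z$. Therefore
$$w_a(z)=\int_a^{a_z}\frac{2s\cosh 2z}{w_s(z)}\,ds.$$
Integrate this over $z$. The integrand is positive, so we may
interchange the two integrals. The condition $s<a_z$ is the same as
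$|z|<h_s$, and so
$$A(a)=2\int_a^{a_*}\!\int_{-h_s}^{h_s}
\frac{2s\cosh 2z}{w_s(z)}\,dz\,ds.$$
By Equation \ref{LH}, the inner integral is $H(s)$.
\endproof

\section{References}

{\parindent=0pt \parskip=8pt

[{\bf BB}] J. M. Borwein and P. B. Borwein, {\it Pi and the AGM},
Wiley (1987).

[{\bf BM}] A. Bravo-Doddoli and R. Montgomery,
{\it Geodesics in Jet Space}, arXiv 2109.13835 (2021).

[{\bf C}] M. P. Coiculescu,
{\it An Interpolation from Sol to Hyperbolic Space},
arXiv 2005.06430 (2020).

[{\bf Ch}] P. Chitsakul, {\it The Structure Theorem for the Cut Locus
of a Certain Class of Cylinders of Revolution I},
arXiv 1311.7475 (2013).

[{\bf CS}] M. P. Coiculescu and R. E. Schwartz,
{\it The Spheres of Sol}, Geom. Topol. {\bf 26}, no. 5 (2022);
arXiv 1911.04003.

[{\bf G}] M. Grayson, {\it Geometry and Growth in Three Dimensions},
Ph.D. thesis, Princeton University (1983).

[{\bf K}] S. Kim, {\it The ideal boundary of the Sol group},
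J. Math. Kyoto Univ. {\bf 45} (2005), 257--263.

[{\bf L}] J. M. Lee, {\it Introduction to Riemannian Manifolds},
2nd edition, Springer (2018).

[{\bf T1}] M. Troyanov, {\it L'horizon de SOL},
Exposition. Math. {\bf 16} (1998), 441--479.

[{\bf T2}] M. Troyanov, {\it The Choreography of Geodesics in SOL},
arXiv 2601.03726 (2026).

}

\end{document}
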